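\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\frg{{\mathfrak g}}
\newcommand\gc{\frg_\C}
\newcommand\CC{{\mathcal C}}
\newcommand\db{{\bar\partial}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[]{Invariant complex structures on nilmanifolds: universality of moduli, Kuranishi spaces and special Hermitian metrics}
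\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every projective scheme over $\Q$ is the base of a family of compact complex manifolds which is the Kuranishi family at each of its points. The manifolds have trivial canonical bundle and are doubly covered by nilmanifolds, and the set of balanced fibres can be any semialgebraic set defined over $\Q$. We also determine all the pairs of sets that occur as the balanced and the strongly Gauduchon loci of a holomorphic family of invariant complex structures on a nilmanifold over a projective space.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\frg$ be a real nilpotent Lie algebra. A \emph{complex structure} $J$ on $\frg$ amounts to a subalgebra $F\subset\gc$, its $(-i)$-eigenspace, such that $\gc=F\oplus\bar F$. These subalgebras form a complex space $\CC(\frg)$ on which $\Aut(\frg)$ acts. When $\frg$ has rational structure constants, each of them defines an \emph{invariant} complex structure on a nilmanifold $M=\Gamma\backslash G$.

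In real dimension six the picture is complete. Salamon \cite{S} found the algebras with $\CC(\frg)\neq\emptyset$, and Ceballos, Otal, Ugarte and Villacampa \cite{COUV} completed the description of the quotients $\CC(\frg)/\Aut(\frg)$. Teichm\"uller and moduli spaces of complex nilmanifolds have been studied recently by Wehler \cite{W1,W2}. In any dimension, the small deformations of an invariant complex structure are invariant, by Rollenske \cite{R1} together with the theorem of Hasegawa, Sillari and Tomassini \cite{HST} on Dolbeault cohomology. One would therefore like to know which spaces of complex structures occur, and how the geometry of $(M,J)$ can vary along them. We show that, if the dimension is not fixed, there are no restrictions beyond the formal ones.

The space $\CC(\frg)$ is always the complement of a real algebraic set in a projective scheme, both defined over $\Q$. Call such a space \emph{admissible}. Our first result is that for every admissible space $U$ there is a 2-step nilpotent $\frg$ such that a union of connected components of $\CC(\frg)$ is a vector bundle over $U$ (Theorem~\ref{moduli}).

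The first application concerns deformation theory. Compact K\"ahler manifolds with trivial canonical bundle are unobstructed, by the Bogomolov--Tian--Todorov theorem. Ghys \cite{G} and Rollenske \cite{R2} showed that this fails in the non-K\"ahler case. For projective manifolds in general, Vakil \cite{V}, building on Mn\"ev \cite{Mn}, proved that every singularity defined over $\Z$ occurs in a deformation space \emph{up to smooth factors}. Removing those factors is a separate problem: the first rigid manifolds with non-reduced Kuranishi space, sought by Morrow and Kodaira, were found only by Bauer and Pignatelli \cite{BP}. We prove a statement which is global and involves no smooth factors. \emph{Every admissible space, in particular every projective scheme over $\Q$, is the base of a family of compact complex manifolds with trivial canonical bundle which is the Kuranishi family at every point} (Theorem~\ref{Kuranishi}). Thus every algebraic germ defined over $\bar\Q$ is a Kuranishi space. We do not know of an earlier result of this kind for any class of compact complex manifolds.

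The second application concerns the balanced metrics of Michelsohn \cite{Mi} and the strongly Gauduchon (sG) metrics of Popovici \cite{P1}. The sG property is open under deformations (see \cite{P2}), while the balanced property is not \cite{AB}; sufficient conditions for its stability are given in \cite{AU}. Popovici conjectured in \cite{P2} that both properties are closed. This was disproved in \cite{COUV} by a family over a disc whose central fibre is not sG and whose other fibres are balanced. We determine all the possible behaviours. \emph{Two sets $B\subset O\subset\PP^m$ are the balanced locus and the sG locus of a holomorphic family of invariant complex structures on a nilmanifold if and only if both are semialgebraic and $O$ is open} (Theorem~\ref{loci}). Moreover, the balanced locus can be prescribed in the Kuranishi families above (Theorem~\ref{balanced}), so its complexity does not come from a special choice of subfamily.

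Two known ideas enter the construction. One is that complex tori vary in holomorphic families over projective spaces, which goes back to Blanchard \cite{Bl}. The other is that a projective variety can be described by incidence conditions on linear subspaces, as in Reineke's theorem on quiver Grassmannians \cite{Re}. The main work is to exclude all other deformations and to control the metrics.

Section~\ref{prelim} fixes the terminology and gives a criterion for the existence of balanced and sG metrics. In Section~\ref{construction} we write down the Lie algebras and study their complex structures. Kuranishi spaces are treated in Section~\ref{deformations}, and Hermitian metrics in Section~\ref{metrics}.

\section{Spaces of complex structures and invariant metrics}\label{prelim}

\noindent
A \emph{Hermitian polynomial} on $\PP^m=\PP^m(\C)$ is a real-valued polynomial $P(t,\bar t)$ of bidegree $(d,d)$ in the homogeneous coordinates. It is \emph{rational} if its coefficients lie in $\Q(i)$. A subset of $\PP^m$ is \emph{semialgebraic} if it is a finite Boolean combination of sets $\{P>0\}$, and it is \emph{defined over $\Q$} if the polynomials can be taken rational. These are the usual notions for the embedding $t\mapsto(t_i\bar t_j/|t|^2)$ of $\PP^m$ in the space of Hermitian matrices.

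\begin{definition}
A complex space is \emph{admissible} if it has the form $U=Z\setminus\{P=0\}$, where $Z\subset\PP^m$ is the complex space, possibly non-reduced, of a closed subscheme defined over $\Q$, and $P$ is a rational Hermitian polynomial.
\end{definition}

We may multiply $P$ by a power of $|t|^2$ and apply a Veronese embedding of large degree. Hence we can always assume that
\begin{equation}\label{normal}
\text{$Z$ is cut out, as a scheme, by rational quadrics, and}\quad P=\sum P_{ij}\,t_i\bar t_j .
\end{equation}
In the same way, a given semialgebraic subset of $U$ defined over $\Q$ remains so in the new embedding. We always take $m\geq1$.

Let $\frg$ be a nilpotent Lie algebra of dimension $2n$ with rational structure constants. The condition $[F,F]\subset F$ defines a closed subscheme of the Grassmannian of $n$-planes in $\gc$. We regard $\CC(\frg)$ as its open subspace $\{F\cap\bar F=0\}$, which is admissible.

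A Hermitian metric $\omega$ on a compact complex $n$-fold is \emph{balanced} if $d\omega^{n-1}=0$. It is \emph{sG} if $\partial\omega^{n-1}$ is $\db$-exact or, equivalently, if $\omega^{n-1}$ is the $(n-1,n-1)$-part of a closed real form. Every positive definite $(n-1,n-1)$-form equals $\omega^{n-1}$ for a unique metric $\omega$ \cite{Mi}. By averaging these forms, one sees that a manifold and its quotient by a free action of a finite group are balanced, or sG, simultaneously.

Given a Hermitian metric on $(\frg,J)$ with unitary $(1,0)$-frame $\{\zeta_\nu\}$, put $\tr\Omega=\sum\Omega(\zeta_\nu,\bar\zeta_\nu)$ for $\Omega\in\bigwedge^2\gc^*$. The next lemma is the invariant form of the criteria in \cite{Mi,P1}; compare \cite{FG,COUV}.

\begin{lemma}\label{criterion}
Let $J$ be an invariant complex structure on a nilmanifold $M$ with Lie algebra $\frg$.
\begin{enumerate}
\item[(i)] $(M,J)$ is balanced if and only if there is no $\Omega\in d(\frg^*)$ such that $\Omega^{1,1}$ is semipositive and non-zero. This holds if and only if $\tr$ vanishes on $d(\frg^*)$ for some invariant metric.
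\item[(ii)] $(M,J)$ is sG if and only if $d(\frg^*)$ contains no non-zero semipositive $(1,1)$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\omega$ is balanced and $\Omega$ is exact, then $\int_M\Omega^{1,1}\wedge\omega^{n-1}=0$ by Stokes' theorem. The same holds if $\omega$ is sG and $\Omega$ is exact of type $(1,1)$. So the forms in (i) and (ii) are obstructions.

Conversely, if a space of real $(1,1)$-forms meets the semipositive cone only at $0$, then by separation it is annihilated by $\tr$ for some invariant metric. The wedge product identifies linear functionals on $\bigwedge^2\frg^*$ with invariant $(2n-2)$-forms. Under this identification $-i\tr$ is a positive definite $(n-1,n-1)$-form, and the functionals vanishing on $d(\frg^*)$ are the closed forms. For (i), apply this to the space of $(1,1)$-parts of forms in $d(\frg^*)$. For (ii), apply it to $d(\frg^*)\cap\bigwedge^{1,1}$, and then extend $-i\tr$ from the real $(1,1)$-forms to a functional which vanishes on $d(\frg^*)$.
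\end{proof}

In particular, a product of complex nilmanifolds is balanced, or sG, if and only if each factor is.

\section{Prescribed complex structures on 2-step nilpotent Lie algebras}\label{construction}

\subsection{The structure equations}
Fix an admissible space $U$ as in \eqref{normal}. The construction has a second input, which plays no role until Section~\ref{metrics}. It is a finite system $\mathcal S$, possibly empty, of linear equations
\begin{equation}\label{system}
\sum_{a=1}^{k-1}\sum_{j=0}^m \mu_{a,j}\,u_{a,j}+\sum_{r=1}^s\nu_r\,h_r=0,\qquad \mu_{a,j},\,\nu_r\in\Q(i),
\end{equation}
in unknowns $u_1,\dots,u_{k-1}\in\C^{m+1}$ and $h_1,\dots,h_s\in\R$. By adding unknowns which do not appear in the equations, we assume $k\geq3$. Put $P^a={\rm Id}$ for $a<k$ and $P^k=(P_{ij})$.

Let $V$ be the real vector space with complex coordinates
$$
x_{a,j}\quad(1\leq a\leq k,\ 0\leq j\leq m),\qquad y,\quad z_1,\dots,z_s,\quad e_1,e_2,e_3,\quad v_1,\dots,v_N .
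$$
We call $y,z_r,e_l,v_p$ the \emph{constant} coordinates. Consider the complex 2-forms on $V$ listed in Table~1.

\begin{center}
{\bf Table 1: The forms $\Sigma_{pq}$}\medskip

\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
\hline
Type & Form & One for each\\
\hline
(a) & $x_{a,i}\wedge x_{b,j}-x_{a,j}\wedge x_{b,i}$ & $a\neq b$ and $i<j$\\
\hline
(b) & $\sum_{i,j}P^b_{ij}\,x_{a,i}\wedge\bar x_{b,j}$ & $a\neq b$\\
\hline
(c) & $\eta\wedge\bar e_l$ & $l$ and constant coordinate $\eta\neq e_l$\\
\hline
(d) & $\sum_{i,j}Q_{ij}\,x_{1,i}\wedge x_{2,j}$ & quadric $Q=\sum Q_{ij}t_it_j$ defining $Z$\\
\hline
(e) & $\sum\mu_{a,j}\,y\wedge\bar x_{a,j}+\sum\nu_r\,z_r\wedge\bar z_r$ & equation \eqref{system} of $\mathcal S$\\
\hline
\end{tabular}
\end{center}
\medskip

The number of these forms is $3N$ plus a constant. Choose $N$ so large that it is at most $\binom N2$, and so that $\dim_\C V$ is even. Label the forms as $\Sigma_{pq}$, with $1\leq p<q\leq N$, and put $\Sigma_{pq}=0$ for the unused labels. Let $W$ be the real vector space with complex coordinates $w_{pq}$. We define $\frg=V\oplus W$ by declaring the coordinates of $V$ to be closed and
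\begin{equation}\label{equations}
dw_{pq}=v_p\wedge v_q+\Sigma_{pq}.
\end{equation}
This is a 2-step nilpotent Lie algebra with rational structure constants.

The coordinates and their conjugates form a basis of $V_\C^*$. Let $f_p\in V_\C$ be the vector of the dual basis which corresponds to $\bar v_p$. No $\bar v_p$ occurs in Table~1, and no form in the table contains a product of two $v$'s. Therefore, for $p<q$,
\begin{equation}\label{key}
dw_{p'q'}(f_p,\cdot)=dw_{p'q'}(f_q,\cdot)=0,\qquad d\bar w_{p'q'}(f_p,f_q)=\delta_{pp'}\delta_{qq'}.
\end{equation}
So the brackets $[f_p,f_q]$ form a basis of the subspace $K_0\subset W_\C$ on which all the $w_{pq}$ vanish. In particular, $[\frg,\frg]=W$.

For $t\in\PP^m$ with $P(t,\bar t)\neq0$, let $L_t\subset V_\C$ be the common kernel of the constant coordinates and the forms
\begin{equation}\label{forms}
t_i\,x_{a,j}-t_j\,x_{a,i},\qquad\qquad \xi_a(t)=\sum_{i,j}P^a_{ij}\,t_i\,\bar x_{a,j}.
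\end{equation}
For each $a$, the first forms span the linear forms in $x_a$ which vanish at $t$. The conjugate of $\xi_a(t)$ is a linear form in $x_a$ whose value at $t$ is $P^a(t,\bar t)\neq0$. Hence $V_\C=L_t\oplus\bar L_t$. The map $t\mapsto L_t$ is a holomorphic embedding, because $x_1(L_t)=\C t$.

On $L_t$ we can write $x_{a,j}=t_j\lambda_a$, with $\lambda_1,\dots,\lambda_k$ linearly independent. The forms $v_p\wedge v_q$ and those of types (a), (b), (c), (e) vanish on $L_t$, whereas
\begin{equation}\label{quadric}
\text{a form of type (d) restricts to } Q(t)\,\lambda_1\wedge\lambda_2 .
\end{equation}
Consequently $F_t=L_t\oplus K_0$ is a complex structure $J_t$ on $\frg$ for $t\in U$, and $t\mapsto J_t$ is a morphism $U\to\CC(\frg)$.

\subsection{The nearby complex structures}
Let $\mathcal Y$ be the scheme of pairs $(L,K)$ of half-dimensional subspaces $L\subset V_\C$, $K\subset W_\C$ such that $[L,L]\subset K$.

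\begin{lemma}\label{local}
The morphism $U\to\mathcal Y$, $t\mapsto(L_t,K_0)$, is a local isomorphism of complex spaces.
\end{lemma}

\begin{proof}
Fix $t\in U$, say with $t_0=1$. We work with germs at $(L_t,K_0)$ in the product of the two Grassmannians. Let $\mathcal P$ be the smooth germ formed by the pairs $(L_{t'},K_0)$, where $t'\in\PP^m$ is near $t$.

A subspace $K$ near $K_0$ has equations $w_{pq}=\sum c_{pq}^{p'q'}\bar w_{p'q'}$. Then $\mathcal Y$ is defined by the vanishing on $L$ of the forms
$$
E_{pq}=dw_{pq}-\sum c_{pq}^{p'q'}\,d\bar w_{p'q'} .
$$
Along $\mathcal P$ the vectors $f_p$ lie in $L$. Extend them to local sections $\tilde f_p$ of the tautological bundle $L$. Let $\mathcal Y'\supset\mathcal Y$ be the germ defined by only the following equations:
\begin{enumerate}
\item[(i)] $E_{pq}(\tilde f_{p'},\tilde f_{q'})=0$, for all indices;
\item[(ii)] $E_{pq}|_L=0$, whenever $\Sigma_{pq}$ has type (a), (b) or (c).
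\end{enumerate}
Then $\mathcal P\subset\mathcal Y'$. We claim that these two germs have the same tangent space.

Let $(L,K)$ be a point of $\mathcal Y'$ over $\C[\varepsilon]/(\varepsilon^2)$. By \eqref{key}, the equations (i) say that all the $c_{pq}^{p'q'}$ vanish, so $K=K_0$. Every constant coordinate $\eta$ restricts to $L$ as $\varepsilon\dot\eta$, with $\dot\eta\in L_t^*$. Thus $v_p\wedge v_q$ vanishes on $L$, and by (ii) so do the forms of types (a), (b) and (c).

The forms of type (c) give $\dot\eta\wedge\bar e_l=0$ for at least two values of $l$. Since the $\bar e_l$ are independent on $L_t$, we get $\dot\eta=0$.

Identify $L$ with $L_t[\varepsilon]$ in such a way that $x_{a,0}=\lambda_a$ for all $a$, and write $x_{a,j}=t_j\lambda_a+\varepsilon\dot x_{a,j}$. The forms of type (a) with $i=0$ give
$$
\lambda_a\wedge\dot x_{b,j}=\dot x_{a,j}\wedge\lambda_b\qquad(a\neq b).
$$
Hence $\dot x_{a,j}\in\langle\lambda_a,\lambda_b\rangle$ for every $b\neq a$. As $k\geq3$, this forces $\dot x_{a,j}=\tau_{a,j}\lambda_a$, and the same equation shows that $\tau_{a,j}=\tau_j$ does not depend on $a$. Therefore $x_{a,j}=t'_j\lambda_a$ on $L$, where $t'=t+\varepsilon\tau$.

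Finally, the forms of type (b) give $\lambda_a\wedge\xi_b(t')=0$ on $L$ for at least two values of $a$. So $\xi_b(t')$ vanishes on $L$. We have shown that $L=L_{t'}$, which proves the claim.

A germ which contains a smooth germ and has the same tangent space is equal to it. Thus $\mathcal Y\subset\mathcal Y'=\mathcal P$. By \eqref{quadric}, the equations of $\mathcal Y$ inside $\mathcal P$ are exactly the quadrics defining $Z$.
\end{proof}

Let $\mathcal E\to U$ be the holomorphic vector bundle with fibres $\Hom(L_t,W_\C/K_0)$. To $(t,\psi)\in\mathcal E$ we associate the complex structure
$$
F_{t,\psi}=\{\,l+w\ :\ l\in L_t,\ w\in W_\C,\ w\equiv\psi(l) \bmod K_0\,\}.
$$

\begin{theorem}\label{moduli}
Let $U$ be an admissible space and let $\frg$ be given by \eqref{equations}. Then $(t,\psi)\mapsto F_{t,\psi}$ is an isomorphism of $\mathcal E$ onto a union of connected components of $\CC(\frg)$. Structures in the same fibre of $\mathcal E$ are equivalent under $\Aut(\frg)$. If $U$ is connected and has no non-trivial automorphism, then it is homeomorphic to a connected component of $\CC(\frg)/\Aut(\frg)$.
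\end{theorem}

\begin{proof}
The map is injective. The automorphisms ${\rm Id}+\phi$, with $\phi\in\Hom_\R(V,W)$, are those which act trivially on $\frg/[\frg,\frg]$, so they form a normal subgroup of $\Aut(\frg)$. They act on $\mathcal E$ by $\psi\mapsto\psi+\phi|_{L_t}$, transitively on each fibre. To see that our map is a local isomorphism it therefore suffices to work at $(t,0)$.

Let $F$ be the tautological subalgebra over the local ring $R$ of $\CC(\frg)$ at $F_t$. Lift the vectors $f_p$ to $F$. The brackets of the lifts lie in $F\cap(W_\C\otimes R)$ and reduce to a basis of $K_0$. Together with lifts of a basis of $L_t$, they form a basis of $F$. It follows that $K=F\cap(W_\C\otimes R)$ and the projection $L\subset V_\C\otimes R$ of $F$ are free direct summands, and that $F$ is the graph of a homomorphism $L\to(W_\C\otimes R)/K$. Such a graph is a subalgebra exactly when $[L,L]\subset K$. So near $F_t$ the space $\CC(\frg)$ is the bundle $\Hom(L,W_\C/K)$ over $\mathcal Y$, and Lemma~\ref{local} applies.

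Next we show that the image is closed. Let $F_{t_\nu,\psi_\nu}$ converge to $F\in\CC(\frg)$. We may assume $t_\nu\to t\in Z$. Since $F\supset K_0$ and $F\cap\bar F=0$, we have $F\cap W_\C=K_0$. Hence the projection $L$ of $F$ is the limit of the $L_{t_\nu}$, and $V_\C=L\oplus\bar L$. It remains to check that $P(t,\bar t)\neq0$.

The space $L$ contains the vector $l$ with $x_k(l)=t$ whose other coordinates, including all the conjugate ones, vanish. It also contains a hyperplane $\{b\cdot\bar x_k=0\}$ of the space with coordinates $\bar x_k$, where the row vector $b$ is a limit of multiples of $t_\nu^TP^k$. Suppose that $P(t,\bar t)=0$. If $t^TP^k\neq0$, then $b$ is a multiple of $t^TP^k$, and so $b\cdot\bar t=0$. If $t^TP^k=0$, then $P^k\bar t=0$ because $P^k$ is Hermitian, and again $b\cdot\bar t=0$. In both cases $\bar l\in L$, a contradiction.

Finally, let $U$ be connected. An automorphism of $\frg$ which maps one point of $\mathcal E$ into $\mathcal E$ preserves this component. It permutes the fibres, since they are the orbits of a normal subgroup, and so it induces an automorphism of $U$. This gives the last assertion.
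\end{proof}

\begin{corollary}
Every connected finite simplicial complex is homotopy equivalent to a connected component of $\CC(\frg)$ for some rational $2$-step nilpotent Lie algebra $\frg$.
\end{corollary}

\begin{proof}
Embed the complex in some $\PP^m$. It has a regular neighbourhood $\{\rho\geq0\}$, where $\rho$ is smooth and $0$ is a regular value. Approximate $\rho$ in the $C^1$ topology by $P/|t|^{2d}$, with $P$ a rational Hermitian polynomial. Then $\{P>0\}$ is diffeomorphic to $\{\rho>0\}$, and it is a component of the admissible space $\{P\neq0\}$.
\end{proof}

\section{Kuranishi spaces}\label{deformations}

\noindent
The fibres of $\mathcal E$ contribute smooth factors to the deformation spaces of our nilmanifolds. In this section we remove them by means of a free involution.

Let $G$ be the simply connected group of $\frg$. Choose lattices $V_\Z\subset V$ and $W_\Z\subset W$ with $[V_\Z,V_\Z]\subset2W_\Z$. Then $\Gamma=\exp(V_\Z\oplus W_\Z)$ is a lattice of $G$. Put $M=\Gamma\backslash G$, choose $w_0\in\frac12W_\Z\setminus W_\Z$, and define
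$$
\sigma\bigl(\Gamma\exp(v+w)\bigr)=\Gamma\exp(-v+w+w_0),\qquad v\in V,\ w\in W.
$$
This is an involution of $M$. It has no fixed points, because
$$
\exp(-v+w+w_0)\exp(v+w)^{-1}=\exp(-2v+w_0)\notin\Gamma .
$$
On invariant vector fields it acts as $-1$ on $V$ and as $+1$ on $W$, so it preserves every $J_t$. We set
$$
X_t=(M,J_t)/\langle\sigma\rangle,\qquad t\in U.
$$

These manifolds form a proper smooth family $\mathcal X\to U$, also when $U$ is not reduced. Indeed, the quotient of $G_\C\times U$ by the right action of the subgroups $\exp F_t$ is, locally over $U$, the product of $U$ with an affine space. The group $G$ acts simply transitively on its fibres, and we divide by $\Gamma$ and $\sigma$.

\begin{theorem}\label{Kuranishi}
Let $U$ be an admissible space, for instance a projective scheme over $\Q$. For every $t\in U$, the compact complex manifold $X_t$ has trivial canonical bundle, and the germ of $\mathcal X\to U$ at $t$ is its Kuranishi family.
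\end{theorem}

\begin{proof}
An invariant form of top holomorphic degree on $(M,J_t)$ is closed, since each $dw_{pq}$ lies in the ideal generated by the $(1,0)$-forms on $V$. It is preserved by $\sigma$ because $\dim_\C V$ is even. So the canonical bundle of $X_t$ is trivial.

We use two standard facts (see \cite{GM}). First, the deformations of a compact complex manifold over a local Artin algebra $A$ are classified by the Maurer--Cartan elements, modulo gauge equivalence, of its Kodaira--Spencer differential graded Lie algebra $\mathcal A^{0,\bullet}(T^{1,0})$ tensored with the maximal ideal of $A$. Second, a quasi-isomorphism of differential graded Lie algebras induces an isomorphism of these functors.

The manifold $(M,J_t)$ is a principal holomorphic torus bundle over a complex torus. For such nilmanifolds, invariant forms compute $H^\bullet(M,\mathcal O)$ \cite{CF,CFGU}. The tangent bundle is an extension of two holomorphically trivial bundles with invariant holomorphic frames. By the five lemma, the subalgebra
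$$
\mathfrak k^\bullet={\textstyle\bigwedge^\bullet}F_t^*\otimes\bar F_t
$$
of invariant forms is quasi-isomorphic to the Kodaira--Spencer algebra of $(M,J_t)$; see also \cite{R1}. Taking $\sigma$-invariants is exact. Hence the deformation functor of $X_t$ is the one attached to $\mathfrak k^\sigma$.

By taking graphs, the Maurer--Cartan elements of $\mathfrak k^\sigma$ over $A$ are the $\sigma$-invariant $A$-points of $\CC(\frg)$ centred at $F_t$. The involution sends $F_{t',\psi}$ to $F_{t',-\psi}$. So, by Theorem~\ref{moduli}, these are the $A$-points of $U$ centred at $t$. The degree zero part of $\mathfrak k^\sigma$ is $\bar K_0$. It consists of central vector fields, which are holomorphic and commute with all of $\mathfrak k$. Therefore the gauge action is trivial.

It follows that $\widehat{\mathcal O}_{U,t}$, with the family $\mathcal X$, pro-represents the deformation functor of $X_t$. The completed local ring of the Kuranishi space is a hull of this functor. Thus the classifying map from $(U,t)$ to the Kuranishi space is an isomorphism on completed local rings, and hence an isomorphism of germs.
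\end{proof}

\begin{remark}
The same argument without $\sigma$ shows that the classifying map from $(\CC(\frg),J_t)$ to the Kuranishi space of $(M,J_t)$ is smooth. So the Kuranishi space of the nilmanifold itself agrees with $(U,t)$ up to smooth factors.
\end{remark}

\begin{corollary}\label{germs}
The germ at any complex point of any scheme of finite type over $\bar\Q$ is the Kuranishi space of a compact complex manifold with trivial canonical bundle. In particular, for every finite local $\bar\Q$-algebra $A$ there is a rigid such manifold with Kuranishi space ${\rm Spec}(A\otimes_{\bar\Q}\C)$.
\end{corollary}

\begin{proof}
We may take the scheme to be projective over a number field. Regarded as a scheme over $\Q$, it has as complex space the disjoint union of its conjugates. Now apply Theorem~\ref{Kuranishi}.
\end{proof}

\section{The balanced locus and the strongly Gauduchon locus}\label{metrics}

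\noindent
We now use the system $\mathcal S$. Say that it is \emph{feasible at} $t\in\PP^m$ if the equations \eqref{system} have a solution with
\begin{equation}\label{feasible}
\sum_j t_j\,u_{a,j}=0\quad\text{for all }a,\qquad\qquad h_r>0\quad\text{for all }r.
\end{equation}

\begin{proposition}\label{balanced-feasible}
For every $t\in U$, the manifolds $(M,J_t)$ and $X_t$ are sG. They are balanced if and only if $\mathcal S$ is feasible at $t$.
\end{proposition}

\begin{proof}
It suffices to consider $(M,J_t)$. A form in $d(\frg^*)$ can be written as $\Omega=\sum(c_{pq}\,dw_{pq}+\bar c_{pq}\,d\bar w_{pq})$, and $\Omega(f_p,f_q)=\bar c_{pq}$ by \eqref{key}. The vectors $f_p$ have type $(0,1)$. So $\Omega$ has type $(1,1)$ only if it is zero, and $(M,J_t)$ is sG by Lemma~\ref{criterion}.

The forms $v_p\wedge v_q$ have type $(2,0)$. By the same lemma, $(M,J_t)$ is balanced if and only if, for some invariant metric, all the forms in Table~1 have zero trace. Given such a metric, put
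$$
u_{a,j}=\tr(y\wedge\bar x_{a,j}),\qquad h_r=\tr(z_r\wedge\bar z_r)>0 .
$$
The forms of type (e) show that these numbers solve $\mathcal S$. For $a<k$ we have $\sum_j t_ju_{a,j}=\tr(y\wedge\xi_a(t))=0$, because $y\wedge\xi_a(t)$ has type $(2,0)$. So $\mathcal S$ is feasible at $t$.

Conversely, take a solution satisfying \eqref{feasible}. An invariant metric is the same as a positive definite Hermitian product $\langle\alpha,\alpha'\rangle=\tr(\alpha\wedge\bar\alpha')$ on the $(1,0)$-forms. Let $H_a$ be the space of $(1,0)$-forms in the variables $x_a,\bar x_a$. For $a<k$, the only linear relation among the $(0,1)$-parts of $\bar x_{a,0},\dots,\bar x_{a,m}$ is the one with coefficients $t_j$. So \eqref{feasible} allows us to choose the products of $y$ with $H_a$ in such a way that $\tr(y\wedge\bar x_{a,j})=u_{a,j}$.

Apart from these products, declare the spaces $H_a$, the constant coordinates and the $w_{pq}$ to be mutually orthogonal. Give each of them a positive definite product, with $\langle z_r,z_r\rangle=h_r$. If $\langle y,y\rangle$ is large, the resulting product is positive definite. The forms of types (a)--(d) have zero trace by orthogonality, and those of type (e) because $(u,h)$ solves $\mathcal S$.
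\end{proof}

\begin{lemma}\label{encoding}
For every semialgebraic set $B\subset\PP^m$ defined over $\Q$, there is a system $\mathcal S$ which is feasible exactly at the points of $B$.
\end{lemma}

\begin{proof}
We may use real unknowns of arbitrary sign, written as differences of two $h$'s. We may impose strict homogeneous linear inequalities with rational coefficients, by equating a linear form to a new $h$. We may also impose a relation $t_\alpha\ell=t_j\ell'$, where $j\neq\alpha$ and $\ell,\ell'$ are $\Q(i)$-linear forms in the real unknowns. For this we take a new vector $u_a$ and require $u_{a,\alpha}=\ell$, $u_{a,j}=-\ell'$, and that its other entries vanish.

Fix $\alpha$ and a real unknown $r$. For each $j\neq\alpha$, introduce real unknowns $r',r''$ and the relation
$$
t_\alpha(r'+ir'')=t_j\,r .
$$
Repeat this with the new unknowns, $d\geq1$ times in all. We call the result the \emph{tower} over $r$. It has the following properties.
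\begin{itemize}
\item For every $t$, its relations hold if all its unknowns are zero.
\item If $t_\alpha=0$, its relations force $r=0$.
\item If $t_\alpha\neq0$, then $r$ is arbitrary and determines the other unknowns. They are the products of $r$ with the monomials of degree at most $d$ in the real and imaginary parts of the $t_j/t_\alpha$.
\end{itemize}
Thus, for each rational polynomial $p$ of degree at most $d$ in these real coordinates, there is a rational linear form $[p\,r]$ in the unknowns which equals $p(t)\,r$ whenever $t_\alpha\neq0$.

Write $B=B_1\cup\dots\cup B_T$, where each $B_\kappa$ lies in a chart $\{t_{\alpha_\kappa}\neq0\}$ and is defined there by one equation $p_\kappa=0$ and finitely many inequalities $q>0$, all with rational coefficients. Take an unknown $r_\kappa$ for each $\kappa$, and an unknown $r_{\kappa,q}$ for each inequality of $B_\kappa$. Build towers of large height $d$ over them, for the chart $\alpha_\kappa$. With one more unknown $h>0$, impose
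$$
\sum_\kappa r_\kappa>2Th,\qquad [p_\kappa r_\kappa]=0,\qquad [(1+q^2)\,r_{\kappa,q}]>-h,\qquad [q\,r_{\kappa,q}]>r_\kappa-h .
$$

If $t\in B_\kappa$, we obtain a solution by taking $h=1$, $r_\kappa=2T+1$, the $r_{\kappa,q}$ large, and all the towers with other indices equal to zero.

Conversely, in any solution some $r_\kappa$ exceeds $2h$. Then $t_{\alpha_\kappa}\neq0$ and $p_\kappa(t)=0$. If $q(t)\leq0$ for one of the inequalities of $B_\kappa$, the third condition gives
$$
q(t)\,r_{\kappa,q}\leq\frac{|q(t)|}{1+q(t)^2}\,h<h<r_\kappa-h,
$$
which contradicts the fourth. Hence $t\in B_\kappa$.
\end{proof}

Theorem~\ref{Kuranishi} holds for every choice of $\mathcal S$. Combining it with Proposition~\ref{balanced-feasible} and Lemma~\ref{encoding}, we obtain:

\begin{theorem}\label{balanced}
Let $U$ be an admissible space and let $B\subset U$ be a semialgebraic set defined over $\Q$. There is a family $\mathcal X\to U$ of compact sG manifolds with trivial canonical bundle, each doubly covered by a complex nilmanifold, such that:
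\begin{enumerate}
\item[(i)] $\mathcal X\to U$ is the Kuranishi family of $X_t$ at every $t\in U$;
\item[(ii)] $X_t$ is balanced if and only if $t\in B$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $U=\C^m$. For $B=\{0\}$ we get a balanced manifold whose Kuranishi space is smooth of dimension $m$ and contains no other balanced fibre. For $B=\C^m\setminus\{0\}$ we get a non-balanced manifold for which every other fibre of the Kuranishi family is balanced. Taking $B=U$ in general, we see that the manifolds in Corollary~\ref{germs} can be chosen balanced.
\end{example}

All these manifolds are sG. To prescribe the sG locus we need a second family, in which the complex structure also varies on the centre. Let $f=(f^1,\dots,f^n)$ be homogeneous polynomials of the same degree with no common zero on $\PP^m$. Let $D_1,\dots,D_s$ be rational diagonal $n\times n$ matrices, and put
\begin{equation}\label{basic}
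S=\Bigl\{t\in\PP^m\ :\ \sum_j(D_r)_{jj}\,|f^j(t)|^2\geq0\ \text{ for }r=1,\dots,s\Bigr\}.
\end{equation}

\begin{proposition}\label{sG-family}
There is a holomorphic family over $\PP^m$ of invariant complex structures on a nilmanifold which are not sG for $t\in S$ and are balanced for $t\notin S$.
\end{proposition}

\begin{proof}
Let $V$ now have complex coordinates $x_1,\dots,x_n$, $y_1,\dots,y_n$, $z_1,\dots,z_s$. For a Hermitian $n\times n$ matrix $A$, consider the real 2-form
$$
\Omega_A=i\sum_{j,l}A_{jl}\,(y_j\wedge\bar y_l-x_j\wedge\bar x_l)+i\sum_r\Bigl(\sum_j(D_r)_{jj}A_{jj}\Bigr)z_r\wedge\bar z_r .
$$
Let $\frg^*$ be the sum of $V^*$ and two copies $\{\theta_A\}$, $\{\theta'_A\}$ of the space of Hermitian matrices. The equations $dV^*=0$, $d\theta_A=\Omega_A$ and $d\theta'_A=0$ define a rational 2-step nilpotent Lie algebra. Extend $\theta$, $\theta'$ and $\Omega$ complex linearly to all matrices. Conjugation then corresponds to $A\mapsto A^*$.

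Write $f=f(t)$ as a column vector, and set
$$
\mathfrak p=\{A: f^TA\in\C f^T\},\qquad \mathfrak n=\{bf^T: b\in\C^n,\ f^Tb=0\}.
$$
These are a parabolic subalgebra and its nilradical. Thus $\dim\mathfrak p+\dim\mathfrak n=n^2$ and $\mathfrak{gl}_n(\C)=\mathfrak n\oplus(\mathfrak p\cap\mathfrak p^*)\oplus\mathfrak n^*$, where the star denotes the adjoint. We take as $(1,0)$-forms for $J_t$ the span of
$$
f^jx_l-f^lx_j,\quad \xi=\sum f^j\bar x_j,\quad y_j,\quad z_r,\quad \theta_A+i\theta'_A\ \ (A\in\mathfrak p),\quad \theta'_C\ \ (C\in\mathfrak n).
$$
This span depends holomorphically on $t$ and has half the dimension of $\gc^*$.

It meets its conjugate trivially. On $V$ this is checked as for \eqref{forms}. For the remaining forms, suppose that
$$
\theta_A+\theta'_{iA+C}=\theta_{A'}+\theta'_{-iA'+C'},\qquad A\in\mathfrak p,\ C\in\mathfrak n,\ A'\in\mathfrak p^*,\ C'\in\mathfrak n^*.
$$
Then $A=A'\in\mathfrak p\cap\mathfrak p^*$ and $2iA=C'-C$, so all four matrices vanish.

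On vectors of type $(0,1)$ we have $x_j=f^j\lambda$ for a linear form $\lambda$. There $\Omega_A$ restricts to $-i\lambda\wedge\sum_l(f^TA)_l\,\bar x_l$. For $A\in\mathfrak p$ this is a multiple of $\lambda\wedge\xi$, and so it is zero. Hence $J_t$ is integrable.

We now apply Lemma~\ref{criterion}, noting that $d(\frg^*)=\{\Omega_A: A=A^*\}$. On the $x$-space, $J_t$ is multiplication by $-i$ on the line $\C f$ and by $i$ on its orthogonal complement $f^\perp$. Suppose that $\Omega_A^{1,1}$ is semipositive and non-zero. The $y$-variables show that the Hermitian form $\sum A_{jl}u_j\bar u_l$ is semipositive. The $x$-variables show that it is seminegative on $f^\perp$. So $f^\perp$ lies in its kernel, which means that
$$
A_{jl}=h\,\bar f^jf^l\quad\text{for some } h>0 .
$$
The $z$-variables now give $t\in S$. Therefore $J_t$ is balanced for $t\notin S$.

If $t\in S$, take this matrix $A$ with $h=1$. The part of $\Omega_A$ in the $x$-variables is $i\,\xi\wedge\bar\xi$. So $\Omega_A$ is a non-zero semipositive $(1,1)$-form, and $J_t$ is not sG.
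\end{proof}

\begin{example}
Take $m=1$, $f=(t_0,t_1)$ and $s=1$, which gives complex dimension $9$. For $D_1={\rm diag}(0,-1)$ the set $S$ is a point, as in the counterexample of \cite{COUV}. For $D_1={\rm diag}(1,-1)$ there is no sG metric over the closed unit disc, and there are balanced metrics everywhere outside it.
\end{example}

\begin{theorem}\label{loci}
For subsets $B\subset O\subset\PP^m$ the following are equivalent.
\begin{enumerate}
\item[(i)] There are a nilmanifold $M$, with Lie algebra $\frg$, and a holomorphic map $\PP^m\to\CC(\frg)$, $t\mapsto J_t$, such that $(M,J_t)$ is balanced exactly for $t\in B$ and sG exactly for $t\in O$.
\item[(ii)] The sets $B$ and $O$ are semialgebraic, and $O$ is open.
\end{enumerate}
In {\rm (i)} the algebra $\frg$ can be taken $2$-step nilpotent.
\end{theorem}

\begin{proof}
Assume (i). The map $t\mapsto J_t$ is algebraic by Chow's theorem. So $B$ and $O$ are semialgebraic, by Lemma~\ref{criterion} and the Tarski--Seidenberg theorem. The complement of $O$ is closed, by Lemma~\ref{criterion}~(ii) and the compactness of the unit sphere of $d(\frg^*)$.

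Assume (ii). Any Hermitian polynomial is a sum of terms $\pm|f^j|^2$, with $f^j$ holomorphic homogeneous polynomials. Given finitely many Hermitian polynomials, we bring them to a common degree $d$ by multiplying by powers of $|t|^2$. We then list all the resulting $f^j$ together with the monomials of degree $d$. This gives a morphism $f\colon\PP^m\to\PP^{n-1}$ under which each of our polynomials is the pull-back of a diagonal Hermitian form with entries $0,\pm1$.

In particular, $B=f^{-1}(B')$ for such a morphism $f$ and a semialgebraic set $B'$ defined over $\Q$. Apply Proposition~\ref{balanced-feasible} and Lemma~\ref{encoding} to $U=\PP^{n-1}$ and $B'$, and pull back by $f$. We obtain a family of complex nilmanifolds over $\PP^m$ which are all sG, and which are balanced exactly over $B$.

By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, a closed semialgebraic set is a finite union of sets defined by finitely many non-strict polynomial inequalities. Hence $\PP^m\setminus O=S_1\cup\dots\cup S_T$, with each $S_\kappa$ of the form \eqref{basic}. Take the product of the previous family with the families given by Proposition~\ref{sG-family} for $S_1,\dots,S_T$. This product is sG exactly over $O$, and it is balanced exactly over $B\cap O=B$.
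\end{proof}

By restriction, any two semialgebraic subsets $B\subset O$ of a disc, with $O$ open, are the two loci of a holomorphic family over that disc.

\begin{remark}
The dimensions of our examples grow with the complexity of $U$, $B$ and $O$, and we have not tried to minimize them. Our method does not decide Popovici's conjecture that every compact $\partial\db$-manifold is balanced. It also says nothing about restrictions on the two loci for families of arbitrary compact complex manifolds.
\end{remark}

\begin{question}
Is the balanced locus of every holomorphic family of compact complex manifolds subanalytic?
\end{question}

\end{document}
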